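\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathsf T}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\DeX}{\Delta X_i}
\newcommand{\Xs}{X_{t_{i-1}}}
\newcommand{\Dea}{\vartheta_\alpha}
\newcommand{\Deb}{\vartheta_\beta}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title[Change point estimators of ergodic diffusion processes]
{A short proof of the limit theorems for change point estimators
of discretely observed ergodic diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
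\keywords{change point estimation, diffusion processes,
discrete observations, maximal inequalities}

\begin{abstract}
Tonaki, Kaino and Uchida (2021) obtained convergence rates and limit laws
for estimators of a change point in the diffusion or drift parameter
of a discretely observed ergodic diffusion.
We deduce their four theorems from one expansion of the contrast function,
valid at all candidate change points at once.
The expansion comes from an exact affine identity and two maximal inequalities.
The proof also removes several of the original hypotheses,
among them the uniform law of large numbers for shrinking changes
and the boundedness conditions for fixed changes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $X$ be the $\mathbb R^d$-valued solution of
\begin{equation}\label{sde}
\dd X_t=b(X_t,\beta)\dd t+a(X_t,\alpha)\dd W_t,\qquad X_0=x_0,
\end{equation}
driven by a standard Wiener process $W$ in $\mathbb R^d$.
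The functions $a$ and $b$ are given, and $\theta=(\alpha,\beta)$ ranges over a
compact convex set $\Theta=\Theta_A\times\Theta_B\subset\mathbb R^p\times\mathbb R^q$.
The process is observed at the times $t_i=ih$, $0\le i\le n$,
where $h=h_n\to0$, $T=nh\to\infty$ and $nh^2\to0$.
One of $\alpha$, $\beta$ jumps at an unknown time, which is to be estimated.

Tests for such a change were given by Song and Lee (2009)
and Negri and Nishiyama (2017), among others.
On a fixed time interval, De Gregorio and Iacus (2008) and Iacus and Yoshida (2012)
estimated the time of a change in volatility, along lines going back to Bai (1994).
The ergodic estimation problem was treated by Tonaki, Kaino and Uchida (2021),
cited below as TKU, with the numbering of the arXiv version.
Their main result consists of four theorems.
For each of $\alpha$ and $\beta$ there is a limit law when the jump shrinks,
and a rate when it is fixed.
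Tonaki and Uchida (2021) observed that two restrictions on the jump size
can be dropped if a stronger law of large numbers is assumed.

The proof in TKU, the only one known to us, follows Iacus and Yoshida (2012).
For each theorem, the rate is obtained by bounding three probabilities.
Each limit law needs two more lemmas, one to remove the estimated parameters
and one to expand the contrast near the change point.
For shrinking jumps, Taylor expansions of order four or higher are used.

We prove one expansion instead (Proposition \ref{prop1}).
The increments of both contrasts are affine functions of a single statistic.
Their dependence on the estimated parameters is therefore controlled
by first derivatives alone, in the same way in all four cases.
The error is small relative to the distance from the true change point,
so the same formula gives both the rate and the limit law.
The two sides of the change point are handled together,
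although the sums on the left run backwards in time and are not martingales.

The individual devices are known.
The splitting into a martingale and a Kullback--Leibler term,
and the use of a Sobolev inequality for estimated parameters,
appear in Iacus and Yoshida (2012).
Obtaining H\'ajek--R\'enyi type bounds from moment bounds by dyadic blocks is standard;
see Lavielle and Moulines (2000) and Fazekas and Klesov (2001).
The last step is the usual argmin argument of Kim and Pollard (1990).
We also use the parabolic Harnack inequality,
a familiar tool in the ergodic theory of diffusions (see Veretennikov, 2020).
Its only role is to supply bounds on moments and time averages
for which TKU introduce additional hypotheses.

Section \ref{sec2} states the theorems and compares their hypotheses with those of TKU.
Section \ref{sec3} gives an example, and Section \ref{sec4} contains the proofs.

\section{Main Results}\label{sec2}
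The setting is that of TKU.
All true parameter values are interior points.

\smallskip
\noindent\textbf{Situation I.}
The parameter is $(\alpha_1^*,\beta^*)$ before time $\tau_*^\alpha T$
and $(\alpha_2^*,\beta^*)$ from then on,
where $\tau_*^\alpha\in(0,1)$ and $\Dea=|\alpha_1^*-\alpha_2^*|>0$.

\noindent\textbf{Situation II.}
The parameter is $(\alpha^*,\beta_1^*)$ before time $\tau_*^\beta T$
and $(\alpha^*,\beta_2^*)$ from then on,
where $\tau_*^\beta\in(0,1)$ and $\Deb=|\beta_1^*-\beta_2^*|>0$.
\smallskip

In \textbf{Case A} the two values of the changing parameter vary with $n$.
In \textbf{Case B} they do not.

Put $c^{\otimes2}=cc^\TT$, $A=a^{\otimes2}$, $\DeX=X_{t_i}-\Xs$
and $\mu(f)=\int f\dd\mu$.
The following conditions are in force throughout.
We keep the labels of TKU, whose moment condition [C2] is not needed.
\begin{enumerate}
\item[\textbf{[C1]}]
$a$ and $b$ are Lipschitz continuous in $x$, uniformly in $\theta$.
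\item[\textbf{[C3]}]
$\det A(x,\alpha)$ is bounded away from zero.
\item[\textbf{[C4]}]
$a$ and $b$ have continuous derivatives $\partial_x^k\partial_\theta^\ell$
for $0\le k,\ell\le4$, of polynomial growth in $x$ uniformly in $\theta$.
\item[\textbf{[C5]}]
For each $\theta$, equation \eqref{sde} is ergodic,
and its invariant law $\mu_\theta$ has all moments.
If $\theta_n\to\theta$, then $\mu_{\theta_n}(f)\to\mu_\theta(f)$
for every continuous $f$ of polynomial growth.
\end{enumerate}
Below, $\mathcal W$ denotes a two-sided standard Wiener process.

\subsection{Estimation for the diffusion parameter}
In Situation I, let $\hat\alpha_1,\hat\alpha_2$ be estimators of
$\alpha_1^*,\alpha_2^*$.
Let $\hat\tau_n^\alpha$ be any measurable minimizer over $\tau\in[0,1]$ of
\[
\sum_{i=1}^{[n\tau]}F_i(\hat\alpha_1)+\sum_{i=[n\tau]+1}^nF_i(\hat\alpha_2),
\qquad
F_i(\alpha)=\tr\Bigl(A^{-1}(\Xs,\alpha)\frac{(\DeX)^{\otimes2}}{h}\Bigr)
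+\log\det A(\Xs,\alpha).
\]
Define
\begin{align*}
\Xi^\alpha(x,\alpha)
&=\bigl[\tr(A^{-1}\partial_{\alpha^k}A\,A^{-1}\partial_{\alpha^\ell}A)(x,\alpha)
\bigr]_{k,\ell=1}^p,\\
\Gamma^\alpha(x,\alpha_1,\alpha_2)
&=\tr\bigl(A^{-1}(x,\alpha_1)A(x,\alpha_2)-I_d\bigr)
-\log\det\bigl(A^{-1}(x,\alpha_1)A(x,\alpha_2)\bigr),
\end{align*}
and consider the following conditions.
\begin{enumerate}
\item[\textbf{[P-I]}]
$\hat\alpha_j-\alpha_j^*=o_p(\Dea)$ for $j=1,2$.
\item[\textbf{[A-I]}]
$\alpha_1^*,\alpha_2^*\to\alpha_0\in\mathrm{Int}\,\Theta_A$,
$n\Dea^2\to\infty$ and $h/\Dea^2\to\infty$.
Moreover $\Dea^{-1}(\alpha_1^*-\alpha_2^*)\to e_\alpha$, and
$\mathcal J_\alpha=\frac12e_\alpha^\TT
\mu_{(\alpha_0,\beta^*)}(\Xi^\alpha(\cdot,\alpha_0))e_\alpha$ is positive.
\item[\textbf{[B-I]}]
$\inf_x\Gamma^\alpha(x,\alpha_1^*,\alpha_2^*)>0$.
\end{enumerate}

\begin{thm}\label{th1}
In Case A of Situation I, conditions [P-I] and [A-I] imply
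\[
n\Dea^2(\hat\tau_n^\alpha-\tau_*^\alpha)\dto
\argmin_{v\in\mathbb R}
\bigl\{-2\mathcal J_\alpha^{1/2}\mathcal W(v)+\mathcal J_\alpha|v|\bigr\}.
\]
\end{thm}

\begin{thm}\label{th2}
In Case B of Situation I, conditions [P-I] and [B-I] imply
$n(\hat\tau_n^\alpha-\tau_*^\alpha)=O_p(1)$.
\end{thm}

\subsection{Estimation for the drift parameter}
In Situation II, let $\hat\alpha,\hat\beta_1,\hat\beta_2$ be estimators of
$\alpha^*,\beta_1^*,\beta_2^*$.
Let $\hat\tau_n^\beta$ be any measurable minimizer over $\tau\in[0,1]$ of
\[
\sum_{i=1}^{[n\tau]}G_i(\hat\beta_1|\hat\alpha)
+\sum_{i=[n\tau]+1}^nG_i(\hat\beta_2|\hat\alpha),
\qquad
G_i(\beta|\alpha)
=\tr\Bigl(A^{-1}(\Xs,\alpha)\frac{(\DeX-hb(\Xs,\beta))^{\otimes2}}{h}\Bigr).
\]
Define
\begin{align*}
\Xi^\beta(x,\alpha,\beta)
&=\partial_\beta b(x,\beta)^\TT A^{-1}(x,\alpha)\partial_\beta b(x,\beta),\\
\Gamma^\beta(x,\alpha,\beta_1,\beta_2)
&=\tr\bigl(A^{-1}(x,\alpha)(b(x,\beta_1)-b(x,\beta_2))^{\otimes2}\bigr).
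\end{align*}
The corresponding conditions are these.
\begin{enumerate}
\item[\textbf{[P-II]}]
$\hat\alpha-\alpha^*=o_p(\Deb)$, and $\hat\beta_j-\beta_j^*=o_p(\Deb)$ for $j=1,2$.
\item[\textbf{[A-II]}]
$\beta_1^*,\beta_2^*\to\beta_0\in\mathrm{Int}\,\Theta_B$ and $T\Deb^2\to\infty$.
Moreover $\Deb^{-1}(\beta_1^*-\beta_2^*)\to e_\beta$, and
$\mathcal J_\beta=e_\beta^\TT
\mu_{(\alpha^*,\beta_0)}(\Xi^\beta(\cdot,\alpha^*,\beta_0))e_\beta$ is positive.
\item[\textbf{[B-II]}]
$\inf_x\Gamma^\beta(x,\alpha^*,\beta_1^*,\beta_2^*)>0$.
\end{enumerate}

\begin{thm}\label{th3}
In Case A of Situation II, conditions [P-II] and [A-II] imply
\[
T\Deb^2(\hat\tau_n^\beta-\tau_*^\beta)\dto
\argmin_{v\in\mathbb R}
\bigl\{-2\mathcal J_\beta^{1/2}\mathcal W(v)+\mathcal J_\beta|v|\bigr\}.
\]
\end{thm}

\begin{thm}\label{th4}
In Case B of Situation II, conditions [P-II] and [B-II] imply
$T(\hat\tau_n^\beta-\tau_*^\beta)=O_p(1)$.
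\end{thm}

\begin{rmk}
Theorems \ref{th1}--\ref{th4} contain Theorems 1--4 of TKU.
The $\sqrt n$- and $\sqrt T$-consistency assumed there gives [P-I] and [P-II],
because $n\Dea^2\to\infty$ and $T\Deb^2\to\infty$ in both cases.
Conditions [B-I] and [B-II] are their [B1-I] and [B1-II].
The first sentences of [A-I] and [A-II] follow from their [A1-I] and [A1-II].
The second sentences are implicit in their statements,
since otherwise the limit is not defined.

Their conditions [C2], [A2-I], [A2-II], [A3-II], [B2-I], [B2-II],
$T\Dea\to0$ and $T\Deb^4\to0$ are not used.
In particular, Theorem \ref{th2} also implies their Corollary 1.
\end{rmk}

\section{Example}\label{sec3}
Take the Ornstein--Uhlenbeck model $\dd X_t=-\beta(X_t-\gamma)\dd t+\alpha\dd W_t$,
with parameters in a compact box on which $\alpha,\beta>0$.
The invariant law is $N(\gamma,\alpha^2/(2\beta))$, and the standing conditions hold.
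For a fixed change in $\alpha$, the function $\Gamma^\alpha$ is a positive constant,
so Theorem \ref{th2} gives the rate $n$.
As Tonaki and Uchida (2021) point out, this model violates [B2-I](c),
so Theorem 2 of TKU does not cover it.
For a fixed change in $\gamma$ alone, $\Gamma^\beta$ is a positive constant,
and Theorem \ref{th4} gives the rate $T$.

\section{Proofs}\label{sec4}
We treat both situations together and drop the labels $\alpha$, $\beta$ from
$\vartheta$, $\tau_*$, $\hat\tau_n$, $e$ and $\mathcal J$.
Let $\theta_1$, $\theta_2$ be the true parameters before and after the change.
In Case A their common limit is $\theta_0$. Set
\[
\begin{array}{llll}
\kappa=1,&Y_i=(\DeX)^{\otimes2}/h,&y_j(x)=A(x,\alpha_j^*)
&\quad\text{in Situation I},\\[2pt]
\kappa=h,&Y_i=\DeX/h,&y_j(x)=b(x,\beta_j^*)
&\quad\text{in Situation II},
\end{array}
\]
and $\lambda=\kappa\vartheta^2$.
All four theorems are statements about $n\lambda(\hat\tau_n-\tau_*)$.
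Since $(h/\vartheta)^2=\kappa\,nh^2/(n\lambda)$, their hypotheses give
\begin{equation}\label{scales}
\lambda=O(1),\qquad n\lambda\to\infty,\qquad h/\vartheta\to0,
\qquad\text{and, in Case A,}\quad\lambda/h\to0.
\end{equation}

Let $t_*=\tau_*T$, $k_*=[n\tau_*]$ and $v_k=\lambda(k-k_*)$.
The step $i=k_*+1$ contains the change and is set aside.
The other steps between $k_*$ and $k$ form the set
\[
I_k=\{i:k<i\le k_*\}\quad(0\le k\le k_*),\qquad
I_k=\{i:k_*+1<i\le k\}\quad(k_*<k\le n).
\]
Its size $N_k$ satisfies $|v_k|-\lambda\le\lambda N_k\le|v_k|$.
In a formula involving $i$ or $k$, the letter $j$ means $1$
if that index is at most $k_*$, and $2$ otherwise.

Constants do not depend on $n$, and $R(x)$ stands for $C(1+|x|)^C$
with $C$ varying from line to line.
We write $f_{i-1}=f(\Xs)$, $\EE_{i-1}$ for expectation given $(W_s)_{s\le t_{i-1}}$,
and $\langle\cdot,\cdot\rangle$ for the Euclidean inner product
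of vectors or matrices.

By [C1], a solution started at $x$ satisfies $\EE\sup_{t\le1}|X_t|^r\le R(x)$
for each $r\ge2$, and $\EE_{i-1}|\DeX|^r\le h^{r/2}R_{i-1}$ for all $i$.
For $i\ne k_*+1$ we have the usual one-step estimates
\begin{equation}\label{step}
\EE_{i-1}|\DeX-a_{i-1}\Delta W_i|^r\le h^rR_{i-1},\qquad
|\EE_{i-1}Y_i-y_j(\Xs)|\le hR_{i-1},
\end{equation}
where $a$ is taken at $\theta_j$.
The first follows from [C1] and the Burkholder inequality,
and the second from [C4] and two applications of Dynkin's formula
(see Kessler, 1997). Put
\[
\varepsilon_i=\sqrt\kappa\,(Y_i-\EE_{i-1}Y_i)\quad(i\neq k_*+1),\qquad
\varepsilon_{k_*+1}=0.
\]
These are martingale differences with $\EE_{i-1}|\varepsilon_i|^r\le R_{i-1}$.

We use four classical results.
\begin{enumerate}
\item[(T1)]
\emph{Harnack inequality}
(Krylov and Safonov, 1981; see also Evans, 2010, Section 7.1.4).
Let $\mathcal L=\frac12\tr(A\partial_x^2)+b\cdot\partial_x$,
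with $c^{-1}I_d\le A\le cI_d$ and $|b|\le c$ on $\{|x|<2K\}$.
Every nonnegative $C^{1,2}$ solution of $\partial_tu=\mathcal Lu$ on
$(0,3)\times\{|x|<2K\}$ satisfies
$\sup_{|x|\le K}u(1,x)\le C\inf_{|x|\le K}u(2,x)$, where $C=C(d,c,K)$.
\item[(T2)]
\emph{Maximal ergodic inequality} (Krengel, 1985, Chapter 1).
If $V_1,V_2,\dots$ is stationary and nonnegative, then
$P(\sup_m m^{-1}\sum_{\ell\le m}V_\ell>c)\le\EE V_1/c$ for $c>0$.
\item[(T3)]
\emph{Burkholder and Morrey inequalities}
(Hall and Heyde, 1980, Chapter 2; Evans, 2010, Section 5.6).
For martingale differences $\xi_i$ and $r\ge2$,
$\|\max_k|\sum_{i\le k}\xi_i|\|_r\le C_r(\sum_i\|\xi_i\|_r^2)^{1/2}$.
If $U$ is the closed unit ball of $\mathbb R^m$, $H\in C^1(U)$ and $r>m$, then
$\sup_U|H|^r\le C_{m,r}\int_U(|H|^r+|\partial H|^r)$.
\item[(T4)]
\emph{Martingale invariance principle} (Helland, 1982, Theorem 3.2).
Let $\xi_i=\xi_{n,i}$ be a martingale difference array, and let $m_n(t)$ be
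deterministic, integer-valued, nondecreasing and right-continuous with $m_n(0)=0$.
Suppose that $\sum_{i\le m_n(t)}\EE_{i-1}\xi_i^2\pto\sigma^2t$ and
$\sum_{i\le m_n(t)}\EE_{i-1}\xi_i^4\pto0$ for each $t\ge0$.
Then $\sum_{i\le m_n(\cdot)}\xi_i$ converges weakly,
for the uniform norm on compact intervals,
to $\sigma$ times a standard Wiener process.
\end{enumerate}

The first lemma compares $X$ with a stationary solution.
Let $\Omega_K=\{|X_{t_*}|\le K\}$.

\begin{lem}\label{lem1}
For each $K$ there is a constant $C_K$ with the following property.
If $X'$ solves \eqref{sde} with parameter $\theta_j$ from a point $x$ with $|x|\le K$,
then the law of $(X'_{1+t})_{t\ge0}$ is at most $C_K$ times the law of the
stationary solution with parameter $\theta_j$. Consequently, for each $r\ge2$,
\begin{equation}\label{mom}
\sup_n\sup_{t\le t_*}\EE|X_t|^r<\infty,\qquad
\sup_n\sup_{t\ge t_*}\EE\bigl[|X_t|^r1_{\Omega_K}\bigr]<\infty,\qquad
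P(\Omega_K^c)\le C/K.
\end{equation}
\end{lem}

\begin{proof}
By [C5], each moment of $\mu=\mu_{\theta_j}$ is bounded in $n$.
After enlarging $K$ we may thus assume $\mu(|x|\le K)\ge1/2$.
Let $0\le f\in C_c^\infty(\mathbb R^d)$ and $u(t,x)=\EE_xf(X'_t)$.
By [C1] and [C4], $u$ is a classical solution of Kolmogorov's equation
$\partial_tu=\mathcal Lu$ (Friedman, 1975, Chapter 5).
By [C3] and [C4], (T1) applies with $c$ independent of the parameter.
For $|x|\le K$, the invariance of $\mu$ then gives
\[
\EE_xf(X'_1)\le C\inf_{|y|\le K}u(2,y)\le2C\mu(u(2,\cdot))=2C\mu(f).
\]
So the law of $X'_1$ is at most $2C\mu$,
and the Markov property extends this to paths.
For \eqref{mom}, apply this bound from time $0$ and, on $\Omega_K$, from time $t_*$.
The first unit of time is covered by $\EE_x\sup_{t\le1}|X'_t|^r\le R(x)$.
The third bound follows from the first.
\end{proof}

The next two lemmas are the maximal inequalities on which the expansion rests.

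\begin{lem}\label{lem2}
Let $f$ be continuous and of polynomial growth. Then
\[
\text{(a)}\quad\max_k\frac{\sum_{i\in I_k}|f_{i-1}|}{1+N_k}=O_p(1),
\qquad\text{(b)}\quad\text{in Case A,}\quad
\max_k\frac{\bigl|\lambda\sum_{i\in I_k}(f_{i-1}-\mu_{\theta_0}(f))\bigr|}
{1+\lambda N_k}\pto0.
\]
\end{lem}

\begin{proof}
There are $O(1/h)$ indices with $t_{i-1}\in[0,1)\cup(t_*,t_*+1)$.
The maximum of $|f_{i-1}|$ over them is $O_p(1)$, since $X_{t_*}$ is tight.
They contribute $O_p(1)$ to (a) and $O_p(\lambda/h)=o_p(1)$ to (b),
so we discard them.
On either side of $k_*$, what remains of $I_k$ is an initial segment
of a fixed string of consecutive indices, read away from $k_*$.
By Lemma \ref{lem1} with $K\ge|x_0|$, an event determined by the values $f_{i-1}$
on one string has probability at most $C/K$ plus $C_K$ times
its probability under the stationary law.
It therefore suffices to prove (a) and (b) for the partial sums of $z_1,z_2,\dots$,
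the values of $f$ along a two-sided stationary solution with parameter $\theta_j$,
sampled with mesh $h$ and read forwards or backwards.

Now (a) is (T2) with $V_\ell=|z_\ell|$, because $\mu_{\theta_j}(|f|)$ is bounded.

For (b) we may assume $\mu_{\theta_0}(f)=0$.
Fix $S>0$ and cut the sequence into blocks of length $N=\lceil S/h\rceil$.
Let $V_\ell$ be the maximum of $N^{-1}|\sum_{i\in I}z_i|$
over the subintervals $I$ of the $\ell$-th block,
and let $V^*=\sup_mm^{-1}\sum_{\ell\le m}V_\ell$.
Then $|z_1+\dots+z_k|\le N\lceil k/N\rceil V^*\le(N+k)V^*$.
Since $\lambda N\to0$, the maximum in (b) is at most $V^*$ for large $n$.
By (T2), it remains to show that $\lim_{S\to\infty}\lim_{n\to\infty}\EE V_1=0$.

Let $X^0$ be the stationary solution with parameter $\theta_0$.
We have $\theta_j\to\theta_0$ and $\mu_{\theta_j}\to\mu_{\theta_0}$ weakly.
Choose initial values that converge almost surely and use the same Wiener process.
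By Gronwall's lemma, the stationary solutions then converge to $X^0$
in probability, uniformly on $[0,S]$.
Also $\EE V_1^2\le\mu_{\theta_j}(f^2)$ is bounded. Hence
\[
\lim_{n\to\infty}\EE V_1
=\EE\sup_{0\le s\le t\le S}\Bigl|\frac1S\int_s^tf(X_u^0)\dd u\Bigr|.
\]
As $S\to\infty$, the supremum tends to $0$ almost surely by the ergodic theorem.
It is bounded in $L^2$, so its expectation tends to $0$ as well.
\end{proof}

\begin{lem}\label{lem3}
Let $U$ be the closed unit ball of $\mathbb R^m$.
Let $\varphi=\varphi_n(x,u)$ be continuous in $x$ and $C^1$ in $u\in U$,
with $|\varphi|+|\partial_u\varphi|\le R(x)$. Then
\[
\max_k\,\sup_{u\in U}\,(1+\lambda N_k)^{-3/4}
\Bigl|\sqrt\lambda\sum_{i\in I_k}\langle\varphi(\Xs,u),\varepsilon_i\rangle\Bigr|
=O_p(1).
\]
\end{lem}

\begin{proof}
Work on one side of $k_*$, and fix $r>\max(m,2)$.
On the right side, \eqref{mom} allows us to multiply every term by $1_{\Omega_K}$,
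which is known at time $t_{k_*+1}$.
For fixed $u$, the terms $\langle\varphi,\varepsilon_i\rangle$
and their $u$-derivatives are then martingale differences,
bounded in $L^r$ uniformly in $n$, $i$ and $u$.

Let $H_k(u)$ be the expression inside the modulus, and let $\ell\ge0$ be an integer.
The sets $I_k$ with $\lambda N_k\le2^\ell$ lie in one interval
of at most $2^\ell/\lambda$ indices.
For these $k$, $H_k(u)$ is a difference of two \emph{forward} partial sums
started at the left end of that interval. Thus (T3) gives
\[
\EE\max_{\lambda N_k\le2^\ell}\sup_U|H_k|^r
\le C\int_U\EE\max_{\lambda N_k\le2^\ell}
\bigl(|H_k(u)|^r+|\partial_uH_k(u)|^r\bigr)\dd u
\le C2^{\ell r/2}.
\]
For each $k$, the least $\ell\ge0$ with $\lambda N_k\le2^\ell$ satisfies
$1+\lambda N_k\ge2^{\ell-1}$.
So the weighted maximum has $L^r$ norm at most
$C\sum_{\ell\ge0}2^{\ell/2-3\ell/4}<\infty$.
\end{proof}

We turn to the contrast. Collect the plugged-in parameters in a vector $\eta$,
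with true value $\eta^*$ and estimator $\hat\eta$, and define
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\text{Situation I}&\text{Situation II}\\\hline
\eta&(\alpha_1,\alpha_2)&(\alpha,\beta_1,\beta_2)\\
D_i(\eta)&F_i(\alpha_1)-F_i(\alpha_2)&G_i(\beta_1|\alpha)-G_i(\beta_2|\alpha)\\
\zeta(x,\eta)&A^{-1}(x,\alpha_1)-A^{-1}(x,\alpha_2)
&-2A^{-1}(x,\alpha)(b(x,\beta_1)-b(x,\beta_2))\\
\Lambda_j(x,\eta)
&\Gamma^\alpha(x,\alpha_1,\alpha_j^*)-\Gamma^\alpha(x,\alpha_2,\alpha_j^*)
&\Gamma^\beta(x,\alpha,\beta_1,\beta_j^*)-\Gamma^\beta(x,\alpha,\beta_2,\beta_j^*)
\end{array}
\]
Then $\hat k=[n\hat\tau_n]$ minimizes
\[
Z_n(k)=\sum_{i\le k}D_i(\hat\eta)-\sum_{i\le k_*}D_i(\hat\eta),\qquad0\le k\le n,
\]
and $\hat v=v_{\hat k}$ differs from $n\lambda(\hat\tau_n-\tau_*)$
by at most $\lambda$. Put
\[
g_j(x)=(-1)^j\vartheta^{-2}\Lambda_j(x,\eta^*),\quad
w(x)=\vartheta^{-1}\zeta(x,\eta^*),\quad
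\xi_i=\sqrt\lambda\,\langle w_{i-1},\varepsilon_i\rangle,\quad
M_n(k)=\sum_{i\le k}\xi_i-\sum_{i\le k_*}\xi_i.
\]

\begin{prop}\label{prop1}
Under the hypotheses of any of the four theorems, uniformly in $0\le k\le n$,
\begin{align}
Z_n(k)&=\lambda\sum_{i\in I_k}g_j(\Xs)+M_n(k)+o_p(1)(1+|v_k|)+O_p(\sqrt\lambda),
\label{exp}\\
M_n(k)&=O_p(1)(1+|v_k|)^{3/4}.\label{mart}
\end{align}
\end{prop}

\begin{proof}
In both situations $D_i(\eta)$ is an affine function of $Y_i$ with slope $\kappa\zeta$,
and its value at $Y_i=y_j$ is $\kappa\Lambda_j$. That is,
\begin{equation}\label{id}
D_i(\eta)=\kappa\Lambda_j(\Xs,\eta)
+\kappa\bigl\langle\zeta(\Xs,\eta),\,Y_i-y_j(\Xs)\bigr\rangle.
\end{equation}
By [P-I] or [P-II], there are numbers $\delta=\delta_n\in(0,1]$ with $\delta\to0$
and $P(|\hat\eta-\eta^*|\le\delta\vartheta)\to1$.
So it is enough to prove \eqref{exp} with $\hat\eta$ replaced by
$\eta=\eta^*+\delta\vartheta u$, uniformly in $|u|\le1$.
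For large $n$ this ball lies in the parameter space.

By [C3] and [C4], the parameter derivatives of $\zeta$, $\Gamma^\alpha$ and
$\Gamma^\beta$ up to order three are bounded by $R(x)$.
When the two parameter values being compared coincide,
$\zeta$ vanishes, and $\Gamma^\alpha$, $\Gamma^\beta$ vanish
together with their first derivatives.
On our ball the values being compared are within $3\vartheta$ of each other.
Therefore
\begin{equation}\label{bounds}
|\Lambda_j|\le\vartheta^2R,\qquad|\partial_\eta\Lambda_j|\le\vartheta R,\qquad
|\zeta|\le\vartheta R,\qquad|\partial_\eta\zeta|\le R.
\end{equation}
It follows that
$|\Lambda_j(x,\eta)-\Lambda_j(x,\eta^*)|\le\delta\vartheta^2R(x)$ and that
\[
\zeta(x,\eta)=\vartheta\bigl(w(x)+\delta\varphi(x,u)\bigr)
\qquad\text{with}\qquad|w|+|\varphi|+|\partial_u\varphi|\le R.
\]
For $i\ne k_*+1$, \eqref{step} gives
$Y_i-y_j(\Xs)=\kappa^{-1/2}\varepsilon_i+O(h)R_{i-1}$.
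Thus \eqref{id} becomes
\[
D_i(\eta)=(-1)^j\lambda g_j(\Xs)+\xi_i
+\delta\sqrt\lambda\,\langle\varphi(\Xs,u),\varepsilon_i\rangle
+O(\delta+h/\vartheta)\,\lambda R_{i-1}.
\]
Multiply by $(-1)^j$ and sum over $I_k$.
The last two terms contribute $o_p(1)(1+|v_k|)$,
by Lemma \ref{lem3}, Lemma \ref{lem2}(a) and \eqref{scales}.
For the omitted index $i=k_*+1$, both $\Xs$ and $\sqrt\kappa\,Y_i$ are tight,
so \eqref{id} and \eqref{bounds} give $\sup_u|D_i(\eta)|=O_p(\sqrt\lambda)$.
This proves \eqref{exp}.
Lemma \ref{lem3} with $\varphi=w$ gives \eqref{mart}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{th2} and \ref{th4}]
By [B-I] or [B-II], $\inf_xg_2>0$.
The function $g_1$ is obtained from $g_2$ by exchanging the two true values,
so $g_1=g_2$ in Situation II.
In Situation I, let $\rho_1,\dots,\rho_d>0$ be the eigenvalues of
$A^{-1}(x,\alpha_1^*)A(x,\alpha_2^*)$ and let $\phi(\rho)=\rho-1-\log\rho$.
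Then $\vartheta^2g_2=\sum_\ell\phi(\rho_\ell)$ and
$\vartheta^2g_1=\sum_\ell\phi(1/\rho_\ell)$.
Along a sequence of points $x$, either sum tends to $0$
exactly when every $\rho_\ell$ tends to $1$.
So in both situations $g_1,g_2\ge c$ for some $c>0$.

Since $Z_n(\hat k)\le Z_n(k_*)=0$, Proposition \ref{prop1} gives
\begin{equation}\label{tight}
c|\hat v|\le O_p(1)(1+|\hat v|)^{3/4}+o_p(1)(1+|\hat v|).
\end{equation}
Hence $\hat v=O_p(1)$, and so $n\lambda(\hat\tau_n-\tau_*)=O_p(1)$.
As $\vartheta$ is fixed, this is the assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{th1} and \ref{th3}]
[i] \emph{The drift term and tightness.}
Let $A_0(x)$ be the value of $A$ at $\theta_0$.
Let $\dot A(x)$ in Situation I, and $\dot b(x)$ in Situation II,
be the parameter derivative of $A$ or $b$ at $\theta_0$ in the direction $e$.
On the diagonal, the Hessian of $\Gamma^\alpha$ in $\alpha_1$ is $\Xi^\alpha$,
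and that of $\Gamma^\beta$ in $\beta_1$ is $2\Xi^\beta$.
Taylor's formula gives $|g_j-g|+|w-w_0|\le o(1)R$, where
\[
\begin{array}{lll}
g=\frac12\tr\bigl((A_0^{-1}\dot A)^2\bigr),&w_0=-A_0^{-1}\dot AA_0^{-1}
&\quad\text{in Situation I},\\[3pt]
g=\dot b^\TT A_0^{-1}\dot b,&w_0=-2A_0^{-1}\dot b
&\quad\text{in Situation II}.
\end{array}
\]
In both situations $\mu_{\theta_0}(g)=\mathcal J$.
By Lemma \ref{lem2} and $\lambda\to0$, the expansion \eqref{exp} becomes
\begin{equation}\label{expA}
Z_n(k)=\mathcal J|v_k|+M_n(k)+o_p(1)(1+|v_k|),\qquad\text{uniformly in }k.
\end{equation}
So \eqref{tight} holds with $c=\mathcal J$, and $\hat v=O_p(1)$.

[ii] \emph{The martingale term.}
Let $i\ne k_*+1$, and let $\nu_i=\Delta W_i/\sqrt h$, a standard normal vector.
By \eqref{step}, up to an error of conditional $L^2$ norm at most $\sqrt hR_{i-1}$,
the variable $\varepsilon_i$ equals $a_{i-1}(\nu_i^{\otimes2}-I_d)a_{i-1}^\TT$
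in Situation I and $a_{i-1}\nu_i$ in Situation II.
Recall that $\mathrm{Var}(\nu_i^\TT B\nu_i)=2\tr B^2$ for symmetric $B$.
We have $2\tr((w_0A_0)^2)=4g$ in Situation I
and $w_0^\TT A_0w_0=4g$ in Situation II. Hence
\[
\EE_{i-1}\xi_i^2=\lambda\bigl(4g(\Xs)+o(1)R_{i-1}\bigr),\qquad
\EE_{i-1}\xi_i^4\le\lambda^2R_{i-1}.
\]
Put $k(v)=k_*+\lfloor v/\lambda\rfloor$.
For fixed $v$ this lies in $[0,n]$ when $n$ is large, because $n\lambda\to\infty$.
Fix $L>0$. For every $v\ge-L$, Lemma \ref{lem2} yields
\[
\sum_{k(-L)<i\le k(v)}\EE_{i-1}\xi_i^2\pto4\mathcal J(v+L),\qquad
\sum_{k(-L)<i\le k(v)}\EE_{i-1}\xi_i^4\pto0.
\]
Apply (T4) to the forward sums started at $k(-L)$,
and subtract their value at $v=0$.
This shows that $M_n(k(\cdot))$ converges weakly on $[-L,L]$ to
$2\mathcal J^{1/2}$ times a two-sided Wiener process,
which we may write as $-\mathcal W$. By \eqref{expA},
\[
\mathbb H_n(v)=Z_n(k(v))\quad\text{converges weakly to}\quad
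\mathbb H(v)=-2\mathcal J^{1/2}\mathcal W(v)+\mathcal J|v|
\]
for the uniform norm on $[-L,L]$.

[iii] \emph{The minimizer.}
Almost surely $\mathbb H$ is continuous and tends to $\infty$ as $|v|\to\infty$.
Its minimizer $v^\dagger$ is almost surely unique, since a continuous Gaussian process
on $\mathbb R$ whose increments have positive variance
has at most one minimizer (Kim and Pollard, 1990, Lemma 2.6).
Let $E\subset\mathbb R$ be closed.
Since $k(\hat v)=\hat k$, the event $\hat v\in E\cap[-L,L]$ implies
$\inf_{E\cap[-L,L]}\mathbb H_n\le\inf_{[-L,L]}\mathbb H_n$.
By the portmanteau theorem,
\[
\limsup_{n\to\infty}P\bigl(\hat v\in E\cap[-L,L]\bigr)
\le P\Bigl(\inf_{E\cap[-L,L]}\mathbb H\le\inf_{[-L,L]}\mathbb H\Bigr)
\le P(v^\dagger\in E)+P(|v^\dagger|>L).
\]
Letting $L\to\infty$ and using $\hat v=O_p(1)$, we obtain $\hat v\dto v^\dagger$.
Finally $|n\lambda(\hat\tau_n-\tau_*)-\hat v|\le\lambda\to0$,
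which proves both theorems.
\end{proof}

\end{document}
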